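\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Wig}{\mathcal{W}}
\newcommand{\W}[2]{W(\mathcal{F}L^{#1},L^{#2})}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Metaplectic operators on Wiener amalgam spaces]{A short proof of the Cordero--Nicola bounds for metaplectic operators on Wiener amalgam spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the norm bounds of Cordero and Nicola for metaplectic operators between Wiener amalgam spaces, including their refined form. A change of variables in phase space and a Gaussian integral lead to a single, stronger estimate, from which the general bounds follow by linear algebra. The refined form needs in addition two $L^2$ estimates and the Riesz--Thorin theorem. No dilation theorem is used.
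\end{abstract}

\maketitle

\section{Introduction}

Feichtinger's Wiener amalgam spaces \cite{Fei} assign separate exponents to the local and the global behaviour of a distribution. The elements of $\W pq$ lie locally in $\mathcal FL^p$, and their local norms form an $L^q$ function. This note concerns the action on these spaces of the metaplectic operator $\mu(S)$ associated with a symplectic matrix
\[
S=\mat ABCD\in Sp(d,\R).
\]
Examples are the Fourier transform and the Schr\"odinger propagators of quadratic Hamiltonians.

Cordero and Nicola \cite[Theorems 4.1 and 4.2]{CN} proved that $\mu(S)$ maps $\W qp$ into $\W pq$ when $p\le q$ and $\det B\ne0$, and gave four explicit bounds for its norm. These bounds underlie their Strichartz estimates, which have since been extended in \cite{Tak,MMT}. We prove all four (Theorems \ref{t1} and \ref{t2} below), starting from the following estimate.

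\medskip
\emph{Let $1\le p\le q\le\infty$ and $\det B\neq0$. Then}
\begin{equation}\label{main}
\|\mu(S)f\|_{\W pq}\le 2^{d/2}\,|\det B|^{\frac1q-\frac1p}\det(I+SS^*)^{1/4}\,\|f\|_{\W qp}.
\end{equation}

The proof in \cite{CN} splits $\mu(S)$ into chirps, a dilation and a Fourier transform, and bounds each factor. It uses two integral formulas for $\mu(S)$, the product and convolution relations of amalgam spaces, and a study of matrix dilations. The refined bound also depends on the dilation theorem of Sugimoto and Tomita \cite{ST}, which must first be extended to symmetric matrices by induction on the dimension, a frequency decomposition, duality and interpolation.

Here the operator is kept whole. If $f$ is measured with a Gaussian window $g$, and $\mu(S)f$ with the window $\mu(S)g$, then the mapping property is just Minkowski's inequality. Returning to the window $g$ costs one Gaussian integral, and \eqref{main} follows. An inequality between determinants turns \eqref{main} into three of the four bounds. The fourth comes from interpolating \eqref{main} with two consequences of Plancherel's theorem.

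The ingredients have precedents. The idea of letting the window evolve with the solution is taken from Kato, Kobayashi and Ito \cite{KKI1}; see \cite{KKI2} for their amalgam estimates for the free particle and the potentials $\pm|x|^2$. Takizawa \cite{Tak} obtains estimates of dispersive type by a change of variables along a Hamiltonian flow. F\"uhr and Shafkulovska \cite{FS} separate the change of variables from the change of window, as we do, to decide when $\mu(S)$ preserves a modulation space. Moyal's formula was used to estimate metaplectic matrix coefficients in \cite{CaNT,CNT}, and for $p=q$ the estimate \eqref{main} follows, up to the constant, from \cite[Theorem 1.1]{CNT}. Our interpolation nodes are those of the dilation theory in \cite{ST,CN}. What we add is the observation that these ideas yield \eqref{main} for all $p\le q$, the comparison of \eqref{main} with the constants of \cite{CN}, and an argument at $(p,q)=(2,\infty)$ which makes the dilation theory unnecessary.

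Section 2 lists the standard tools. Section 3 proves \eqref{main}, Section 4 deduces the theorems of Cordero and Nicola, and Section 5 recovers their fixed-time estimates for the Schr\"odinger equation.

\medskip
\textbf{Notation.} For $z=(x,\xi)\in\R^{2d}$ we put $\pi(z)f(t)=e^{2\pi i\xi\cdot t}f(t-x)$. The Schwartz class is $\cS$, and $\langle\cdot,\cdot\rangle$ extends the $L^2$ inner product to $\cS'\times\cS$. Constants implied by $\lesssim$ depend only on $d$. For a real matrix $X$, not necessarily square, $X^*$ is the transpose and
\[
\delta(X)=\det(I+XX^*)^{1/2}=\det(I+X^*X)^{1/2}.
\]

\section{Function spaces and standard tools}

\subsection{Wiener amalgam spaces} (\cite[Chapter 11]{Gro}).
The short-time Fourier transform of $f\in\cS'$ with window $\psi\in\cS$ is $V_\psi f(z)=\langle f,\pi(z)\psi\rangle$. It is continuous and of polynomial growth, and it is a Schwartz function if $f$ is. We fix $g(t)=2^{d/4}e^{-\pi|t|^2}$ and set
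\[
\|F\|_{p,q}=\big\|\,\|F(x,\xi)\|_{L^p_\xi}\big\|_{L^q_x},\qquad \|f\|_{\W pq}=\|V_gf\|_{p,q}.
\]
The space $\W pq$ consists of the $f\in\cS'$ for which this norm is finite. Every other nonzero Schwartz window gives an equivalent norm.

If $\|\psi\|_{L^2}=1$, then $V_\psi$ is an isometry on $L^2$ and
\begin{equation}\label{inv}
\langle f,\varphi\rangle=\int_{\R^{2d}}V_\psi f(z)\,\overline{V_\psi\varphi(z)}\,dz,\qquad f\in\cS',\ \varphi\in\cS.
\end{equation}
The choice $\varphi=\pi(w)g$ gives $|V_gf|\le|V_\psi f|*|V_g\psi|$. Since $\|\cdot\|_{p,q}$ is translation invariant, it follows that
\begin{equation}\label{window}
\|V_gf\|_{p,q}\le\|V_g\psi\|_{L^1}\|V_\psi f\|_{p,q}.
\end{equation}

\subsection{Metaplectic operators} (\cite[Chapters 1 and 4]{Fol}, \cite[Chapters 4 and 9]{Gro}).
A real matrix $S$ is symplectic if $S^*JS=J$, where $J=\smat 0I{-I}0$. When $\det B\ne0$, this relation says that $P=DB^{-1}$ and $Q=B^{-1}A$ are symmetric and that $C=PA-(B^*)^{-1}$. Thus
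\begin{equation}\label{factor}
S=\mat I0PI\mat 0B{-(B^*)^{-1}}0\mat I0QI.
\end{equation}

The operator $\mu(S)$ is unitary on $L^2$ and is an automorphism of $\cS$ and of $\cS'$. Up to a phase factor it is determined by
\begin{equation}\label{cov}
\mu(S)\pi(z)=c(S,z)\,\pi(Sz)\mu(S),\qquad |c(S,z)|=1.
\end{equation}
The integral formulas used in \cite{CN} describe, up to a phase, the operator $f\mapsto\overline{\mu(S)\bar f}$. Complex conjugation preserves all our norms, so the estimates are the same in both conventions.

The Wigner distribution of $f\in\cS$ is
\[
\Wig f(x,\xi)=\int f(x+t/2)\overline{f(x-t/2)}e^{-2\pi i\xi\cdot t}\,dt.
\]
We need its covariance, its marginal, and Moyal's formula:
\begin{gather}
\Wig(\mu(S)f)=\Wig f\circ S^{-1},\qquad \int\Wig f(x,\xi)\,d\xi=|f(x)|^2,\label{wig}\\
|V_\psi f(z)|^2=\int\Wig f(w)\,\Wig\psi(w-z)\,dw.\label{moyal}
\end{gather}

\subsection{Interpolation} (\cite[Section 7]{BP}).
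This subsection is not needed for \eqref{main} or Theorem \ref{t1}. By a step function we mean a finite linear combination of indicator functions of bounded boxes in $\R^{2d}$. The Riesz--Thorin theorem for mixed norms states the following. Suppose that a linear map $T$ satisfies $\|TF\|_{p_k,q_k}\le N_k\|F\|_{r_k,s_k}$ on step functions, for finitely many quadruples of exponents in $[1,\infty]$. Let $\theta_k\geq0$, $\sum\theta_k=1$, and put $1/p=\sum\theta_k/p_k$, and likewise for $q,r,s$. Then $\|TF\|_{p,q}\le\prod N_k^{\theta_k}\|F\|_{r,s}$ on step functions.

We include the usual transfer to amalgam spaces, so that infinite exponents are covered.

\begin{proposition}\label{interp}
With exponents as above, assume that
\[
\|\mu(S)f\|_{\W{p_k}{q_k}}\le N_k\|f\|_{\W{q_k}{p_k}}\qquad\text{for all $k$ and all $f\in\cS$}.
\]
Then $\mu(S)$ maps all of $\W qp$ into $\W pq$, with norm at most $2^d\prod N_k^{\theta_k}$.
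\end{proposition}

\begin{proof}
For a step function $F$, let $V_g^*F=\int F(z)\pi(z)g\,dz\in\cS$ and $TF=V_g\mu(S)V_g^*F$. We have $|V_gV_g^*F|\le|F|*|V_gg|$, and $|V_gg(z)|=e^{-\pi|z|^2/2}$ has integral $2^d$. Hence $\|TF\|_{p_k,q_k}\le2^dN_k\|F\|_{q_k,p_k}$, and therefore $\|TF\|_{p,q}\le2^d\prod N_k^{\theta_k}\|F\|_{q,p}$.

Let $f\in\W qp$. As $V_gf$ is continuous, it is the pointwise limit of step functions $F_n$ with $|F_n|\le|V_gf|$. Put $\varphi_w=\mu(S)^{-1}\pi(w)g\in\cS$. Dominated convergence and \eqref{inv} give, for every $w$,
\[
TF_n(w)=\int F_n\,\overline{V_g\varphi_w}\ \longrightarrow\ \langle f,\varphi_w\rangle=V_g\mu(S)f(w).
\]
Fatou's lemma completes the proof.
\end{proof}

\section{Transport of the Gaussian window}

Throughout this section $h=\mu(S)g$, so that $h\in\cS$ and $\|h\|_{L^2}=1$. The first lemma measures $\mu(S)f$ with the window $h$. The second compares $h$ with $g$.

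\begin{lemma}\label{mink}
If $\det B\ne0$, $1\le p\le q\le\infty$ and $f\in\cS'$, then
\[
\|V_h\mu(S)f\|_{p,q}\le|\det B|^{1/q-1/p}\,\|V_gf\|_{q,p}.
\]
\end{lemma}

\begin{proof}
By \eqref{cov}, $|V_h\mu(S)f(x,\xi)|=|V_gf(y,\eta)|$ whenever $(x,\xi)=S(y,\eta)$. Solving this relation for $\xi$ and $\eta$, we may define
\[
G(x,y)=\big|V_h\mu(S)f\big(x,\,Px-(B^*)^{-1}y\big)\big|=\big|V_gf\big(y,\,B^{-1}x-Qy\big)\big|.
\]
An affine substitution in each inner integral gives
\begin{align*}
\big\|\,\|G\|_{L^p_y}\big\|_{L^q_x}&=|\det B|^{1/p}\,\|V_h\mu(S)f\|_{p,q},\\
\big\|\,\|G\|_{L^q_x}\big\|_{L^p_y}&=|\det B|^{1/q}\,\|V_gf\|_{q,p}.
\end{align*}
Since $p\le q$, the first quantity is at most the second, by Minkowski's integral inequality.
\end{proof}

\begin{lemma}\label{gauss}
Let $E=(A\ \ B)$ be the upper half of $S$. Then $|h|$ is even, and
\[
\|V_gh\|_{L^1}=2^{d/2}\delta(S)^{1/2},\qquad |g|^2\le\delta(E)\,\big(|h|^2*|g|^2\big).
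\]
\end{lemma}

\begin{proof}
For $M$ positive definite, let $\gamma_M(z)=(\det M)^{-1/2}e^{-\pi M^{-1}z\cdot z}$. This is the centred normal density with covariance $M/2\pi$, so $\gamma_M*\gamma_N=\gamma_{M+N}$. We have $\Wig g=\gamma_{I/2}$, whence $\Wig h=\gamma_{SS^*/2}$ by \eqref{wig}. By \eqref{moyal}, $|V_gh|^2=\gamma_M$ with $M=(I+SS^*)/2$. Therefore
\[
\|V_gh\|_{L^1}=\int_{\R^{2d}}\gamma_M^{1/2}=2^d(\det M)^{1/4}=2^{d/2}\delta(S)^{1/2}.
\]
The upper left block of $SS^*$ is $EE^*$, so taking marginals gives $|h|^2=\gamma_{EE^*/2}$ on $\R^d$. Since $|g|^2=\gamma_{I/2}$ and $(I+EE^*)^{-1}\le I$,
\[
|h|^2*|g|^2=\gamma_{(I+EE^*)/2}\ge\delta(E)^{-1}|g|^2.\qedhere
\]
\end{proof}

\begin{theorem}\label{t0}
The estimate \eqref{main} holds for every $f\in\W qp$, whenever $\det B\ne0$ and $1\le p\le q\le\infty$.
\end{theorem}

\begin{proof}
By \eqref{window} and the two lemmas,
\begin{align*}
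\|V_g\mu(S)f\|_{p,q}&\le\|V_gh\|_{L^1}\|V_h\mu(S)f\|_{p,q}\\
&\le2^{d/2}\delta(S)^{1/2}|\det B|^{1/q-1/p}\|V_gf\|_{q,p}.\qedhere
\end{align*}
\end{proof}

For $p=2$ the norm depends only on the modulus of the window, and the change of window costs less.

\begin{proposition}\label{endpoint}
If $\det B\ne0$ and $f\in\cS$, then
\[
\|\mu(S)f\|_{\W2\infty}\le|\det B|^{-1/2}\delta(E)^{1/2}\|f\|_{\W\infty2}.
\]
\end{proposition}

\begin{proof}
Let $u=\mu(S)f$. If $|\psi|$ is even, Plancherel's theorem gives $\|V_\psi u(x,\cdot)\|_{L^2}^2=(|u|^2*|\psi|^2)(x)$. From Lemma \ref{gauss} and $\int|g|^2=1$ we get
\[
\|V_gu\|_{2,\infty}^2\le\delta(E)\,\big\||u|^2*|h|^2*|g|^2\big\|_{L^\infty}\le\delta(E)\,\|V_hu\|_{2,\infty}^2.
\]
Now apply Lemma \ref{mink}.
\end{proof}

\section{Norm bounds for metaplectic operators on Wiener amalgam spaces}

The next two statements are Theorems 4.1 and 4.2 of \cite{CN}. In both, $S=\smat ABCD$ is symplectic, $\det B\ne0$ and $1\le p\le q\le\infty$.

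\begin{theorem}\label{t1}
{\rm(i)} We have $\|\mu(S)f\|_{\W pq}\lesssim\alpha\,\|f\|_{\W qp}$, where
\[
\alpha=|\det B|^{1/q-1/p-3/2}\,\big|\det\big[(I+B^*B)(B+iA)(B+iD)\big]\big|^{1/2}.
\]
{\rm(ii)} If also $\det A\ne0$, then $\|\mu(S)f\|_{\W1\infty}\lesssim\beta\,\|f\|_{\W\infty1}$, where
\[
\beta=|\det A|^{-3/2}|\det B|^{-1}\,\big|\det\big[(I+A^*A)(B+iA)(A+iC)\big]\big|^{1/2}.
\]
\end{theorem}

The refined form involves the indices of Sugimoto and Tomita. In the range $p\le q$ they are
\[
\mu_1=\max\Big\{-\frac1p,\ \frac1q-1\Big\},\qquad \mu_2=\min\Big\{\frac1q-1,\ \frac1q-\frac2p\Big\}.
\]

\begin{theorem}\label{t2}
Let $\lambda_j$ and $\nu_j$, $1\le j\le d$, be the singular values of $B$ and of $A$.

\noindent{\rm(i)} Theorem \ref{t1}{\rm(i)} holds with $\alpha$ replaced by
\[
\alpha'=\big|\det\big[(B+iA)(B+iD)\big]\big|^{1/2}\prod_{j=1}^d\max\{1,\lambda_j\}^{\mu_1-1/2}\min\{1,\lambda_j\}^{\mu_2-1/2}.
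\]
{\rm(ii)} Theorem \ref{t1}{\rm(ii)} holds with $\beta$ replaced by
\[
\beta'=\frac{\big|\det\big[(B+iA)(A+iC)\big]\big|^{1/2}}{|\det B|}\prod_{j=1}^d\max\{1,\nu_j\}^{-1/2}\min\{1,\nu_j\}^{-3/2}.
\]
\end{theorem}

In \cite{CN}, Theorem \ref{t2} assumes that $B$, respectively $A$, is symmetric, in which case the singular values are the moduli of the eigenvalues. Our proof does not use symmetry. That assumption was removed from the underlying dilation theorem by Guo, Luo and Zhao \cite{GLZ}.

The link with Section 3 is a lemma of linear algebra. Since $P$ and $Q$ are real and symmetric, $|\det(I+iP)|=\delta(P)$ and $|\det(I+iQ)|=\delta(Q)$. Writing $b=|\det B|$, we thus have
\begin{equation}\label{PQ}
|\det(B+iD)|=b\,\delta(P),\qquad|\det(B+iA)|=b\,\delta(Q).
\end{equation}

\begin{lemma}\label{det}
We have $\delta(XY)\le\delta(X)\delta(Y)$ whenever the product $XY$ is defined. If $S$ is symplectic and $\det B\ne0$, then
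\begin{equation}\label{detS}
\delta(S)\le4^d\,|\det B|^{-3}\,\big|\det\big[(I+B^*B)(B+iA)(B+iD)\big]\big|.
\end{equation}
\end{lemma}

\begin{proof}
Let $N=I+YY^*$, so that $YY^*\le N$ and $N^{-1}\le I$. The determinant is monotone on positive definite matrices, hence
\[
\delta(XY)^2\le\det(I+XNX^*)=\det N\,\det(N^{-1}+X^*X)\le\delta(Y)^2\delta(X)^2.
\]
Apply this to \eqref{factor}. For the first factor,
\[
\delta\mat I0PI^2=\det\mat{2I}PP{2I+P^2}=\det(4I+P^2)\le4^d\delta(P)^2,
\]
and the third factor is treated in the same way. The middle factor contributes $\delta(B)\delta(B^{-1})=\delta(B)^2/b$. So $\delta(S)\le4^db^{-1}\delta(B)^2\delta(P)\delta(Q)$, which is \eqref{detS} by \eqref{PQ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
(i) By \eqref{detS}, the constant in \eqref{main} is at most $2^{3d/2}\alpha$.

(ii) The matrix $SJ=\smat{-B}A{-D}C$ is symplectic, and $\delta(SJ)=\delta(S)$ because $J$ is orthogonal. Applied to $SJ$, the inequality \eqref{detS} becomes
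\[
\delta(S)\le4^d\,|\det A|^{-3}\,\big|\det\big[(I+A^*A)(A-iB)(A+iC)\big]\big|.
\]
Since $B+iA=i(A-iB)$, the constant in \eqref{main} for $(p,q)=(1,\infty)$ is at most $2^{3d/2}\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Part (ii) follows from Theorem \ref{t1}(ii), because $1+\nu_j^2\le2\max\{1,\nu_j\}^2$ gives $\beta\le2^{d/2}\beta'$.

For (i), set
\[
b_+=\prod_j\max\{1,\lambda_j\},\qquad b_-=\prod_j\min\{1,\lambda_j\},\qquad\kappa=\big(\delta(P)\delta(Q)\big)^{1/2}.
\]
Then $b=b_+b_-$ and $\delta(B)\le2^{d/2}b_+$, and \eqref{PQ} gives
\[
\alpha=\kappa\,\delta(B)\,b^{1/q-1/p-1/2},\qquad\alpha'=\kappa\,b_+^{\mu_1+1/2}\,b_-^{\mu_2+1/2}.
\]
In the $(1/p,1/q)$ plane, cut the region $0\le1/q\le1/p\le1$ along the segments from $(\frac12,\frac12)$ to $(\frac12,0)$ and to $(1,0)$. On each of the three resulting triangles $\mu_1$ and $\mu_2$ are affine, and hence so is $\log\alpha'$. By Proposition \ref{interp}, it is enough to prove the bound for $f\in\cS$ at the five vertices.

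\smallskip\noindent\emph{Vertices $(0,0)$, $(1,0)$, $(1,1)$.} Here $\mu_1=1/q-1/p$ and $\mu_2=\mu_1-1$. Thus $\alpha\le2^{d/2}\alpha'$, and Theorem \ref{t1}(i) applies.

\smallskip\noindent\emph{Vertex $(\frac12,\frac12)$.} Here $\alpha'=\kappa\ge1$, while $\mu(S)$ is unitary on $\W22=L^2$.

\smallskip\noindent\emph{Vertex $(\frac12,0)$.} Here $\alpha'=\kappa\,b_-^{-1/2}$. Since $E=B\,(Q\ \ I)$, Lemma \ref{det} yields
\[
\delta(E)\le\delta(B)\det(2I+Q^2)^{1/2}\le2^d\,b_+\,\delta(Q)\le2^d\,b_+\,\kappa^2.
\]
The constant in Proposition \ref{endpoint} is therefore at most $2^{d/2}\alpha'$.
\end{proof}

\begin{remark}
The proofs show that every implied constant in Theorems \ref{t1} and \ref{t2} can be taken to be $8^d$. The estimate \eqref{main} is strictly stronger than Theorem \ref{t1}(i). For the rotation with $A=D=(\cos t)I$ and $B=-C=(\sin t)I$, its constant is $2^d|\sin t|^{d(1/q-1/p)}$, whereas $\alpha\ge|\sin t|^{d(1/q-1/p-3/2)}$. For $p=q=1$, the choice $f=g$ and Lemma \ref{gauss} show that \eqref{main} is optimal up to the factor $2^d$. We do not claim optimality for the other exponents.
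\end{remark}

\section{Consequences for the Schr\"odinger equation}

If $H$ is the Weyl quantization of a real quadratic form, then $e^{-itH}=\mu(S_t)$ up to a phase, where $S_t$ is the corresponding linear Hamiltonian flow \cite[Chapter 4]{Fol}. The fixed-time estimates of \cite[Section 5]{CN} are all instances of the next statement.

\begin{proposition}
If $\det B\ne0$ and $2\le r\le\infty$, then
\begin{equation}\label{disp}
\|\mu(S)f\|_{\W{r'}r}\lesssim\left(\frac{\delta(S)}{|\det B|^2}\right)^{\frac12-\frac1r}\|f\|_{\W r{r'}}.
\end{equation}
\end{proposition}

\begin{proof}
The case $r=\infty$ is contained in \eqref{main}, and the case $r=2$ is unitarity. Proposition \ref{interp} gives the rest.
\end{proof}

For $H=-\frac1{4\pi}\Delta+\pi|x|^2$, the matrix $S_t$ is the rotation considered above, and $\delta(S_t)=2^d$. For $\sin t\neq0$, the factor in \eqref{disp} is comparable to
\[
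|\sin t|^{-2d(\frac12-\frac1r)}.
\]

For $H=-\frac1{4\pi}\Delta-\pi|x|^2$, the blocks of $S_t$ are $A=D=(\cosh t)I$ and $B=C=(\sinh t)I$. Its singular values are $e^{\pm t}$, so $\delta(S_t)=(2\cosh t)^d$. For $t\ne0$, the factor is comparable to
\[
\left(\frac{1+|\sinh t|}{\sinh^2t}\right)^{d(\frac12-\frac1r)}.
\]

Finally, let $H=-\frac1{4\pi}R\nabla\cdot\nabla$, where $R$ is real, symmetric and invertible, with eigenvalues $\rho_j$. Then $S_t=\smat I{tR}0I$ and $\delta(S_t)^2=\det(4I+t^2R^2)$. For $t\neq0$ and $r=\infty$, the factor equals
\[
\prod_{j=1}^d\left(\frac{4+t^2\rho_j^2}{t^4\rho_j^4}\right)^{1/4}.
\]
The passage from these bounds to Strichartz estimates is the $TT^*$ argument of \cite[Section 5]{CN}, which we leave unchanged.

\begin{thebibliography}{99}

\bibitem{BP} A.~Benedek and R.~Panzone, \emph{The spaces $L^P$, with mixed norm}, Duke Math. J. \textbf{28} (1961), 301--324.

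\bibitem{CaNT} A.~Cauli, F.~Nicola and A.~Tabacco, \emph{Strichartz estimates for the metaplectic representation}, arXiv:1706.03615.

\bibitem{CN} E.~Cordero and F.~Nicola, \emph{Metaplectic representation on Wiener amalgam spaces and applications to the Schr\"odinger equation}, J. Funct. Anal. \textbf{254} (2008), 506--534. Theorem numbers refer to arXiv:0705.0920.

\bibitem{CNT} E.~Cordero, F.~Nicola and S.~I.~Trapasso, \emph{Dispersion, spreading and sparsity of Gabor wave packets for metaplectic and Schr\"odinger operators}, arXiv:2005.03911.

\bibitem{Fei} H.~G.~Feichtinger, \emph{Banach convolution algebras of Wiener type}, in: Functions, Series, Operators (Budapest, 1980), North-Holland, Amsterdam, 1983, 509--524.

\bibitem{Fol} G.~B.~Folland, \emph{Harmonic Analysis in Phase Space}, Princeton University Press, 1989.

\bibitem{FS} H.~F\"uhr and I.~Shafkulovska, \emph{The metaplectic action on modulation spaces}, arXiv:2211.08389.

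\bibitem{Gro} K.~Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis}, Birkh\"auser, Boston, 2001.

\bibitem{GLZ} W.~Guo, J.~Luo and G.~Zhao, \emph{Matrix dilation and Hausdorff operators on modulation spaces}, arXiv:2111.08530.

\bibitem{KKI1} K.~Kato, M.~Kobayashi and S.~Ito, \emph{Remark on wave front sets of solutions to Schr\"odinger equation of a free particle and a harmonic oscillator}, SUT J. Math. \textbf{47} (2011), 175--183.

\bibitem{KKI2} K.~Kato, M.~Kobayashi and S.~Ito, \emph{Remarks on Wiener amalgam space type estimates for Schr\"odinger equation}, RIMS K\^oky\^uroku Bessatsu \textbf{B33} (2012), 41--48.

\bibitem{MMT} R.~Manna, S.~S.~Mondal and S.~Tiwari, \emph{Orthonormal Strichartz estimates for the Schr\"odinger equations with Hamiltonian on Wiener amalgam spaces}, arXiv:2609.29085.

\bibitem{ST} M.~Sugimoto and N.~Tomita, \emph{The dilation property of modulation spaces and their inclusion relation with Besov spaces}, J. Funct. Anal. \textbf{248} (2007), 79--106.

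\bibitem{Tak} S.~Takizawa, \emph{Strichartz estimates in Wiener amalgam spaces for Schr\"odinger equations with at most quadratic potentials}, arXiv:2512.15218.

\end{thebibliography}

\end{document}
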